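\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,euscript}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\anti}{\EuScript J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathbf X}
\newcommand{\bi}{\mathbf i}
\newcommand{\bp}{\mathbf p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
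\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Strict dg-Hecke duality and a cyclic Hecke operad}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any compact open subgroup $U$ of a locally profinite group, and any coefficient ring, we construct an explicit model of the dg Hecke algebra with a strict anti-involution. For $p$-adic Lie groups in characteristic $p$ we use it to lift the duality theorem of Schneider and Sorensen from cohomology to dg modules, and we determine when that theorem survives torsion in $U$. We then extend the anti-involution to a cyclic dg operad. In characteristic $p$, and for every pro-$p$ subgroup $U$, this operad defines the closed symmetric monoidal structure on the derived category of dg Hecke modules, including its constraints.
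\end{abstract}

\section{Introduction and background}

\subsection{Notation}

Let $G$ be a locally profinite group, $U$ a compact open subgroup, and $k$ a commutative ring. We put $S=G/U$ and $\X=k[S]$. The base point of $S$ is $o$, and $G_x$ is the stabilizer of $x\in S$. The letters $K,K'$ always denote compact open subgroups. We speak of the \emph{standard situation} if $G$ is a $p$-adic Lie group of dimension $d$, $k$ is a field of characteristic $p$, and $U$ is a torsion free pro-$p$ group.

We write $\Mod(G)$ for the category of smooth $k[G]$-modules, and $\mathrm K(G)$ and $D(G)$ for its unbounded homotopy and derived categories. The condition $\cd K<\infty$ means that $H^i(K,-)$ vanishes on $\Mod(K)$ for large $i$. For a complex $V$ we let $V\to\bi V$ be a homotopically injective resolution with injective terms, and we set
\[
\iHom(V,W)=\varinjlim_K\Hom_K^\bullet(V,W),\qquad R\iHom(V,W)=\iHom(V,\bi W).
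\]
Unadorned tensor products are over $k$ and follow the Koszul sign rule. Modules over a dg algebra are left dg modules unless stated otherwise, and $\bp M\to M$ is a semifree resolution.

An \emph{anti-involution} of a dg algebra $R$ is a chain map $j:R\to R$ with $j^2=1$ and $j(ab)=(-1)^{|a||b|}j(b)j(a)$. These are strict equalities. Fix an injective resolution $L$ of the $k$-module $k$, with $L=k$ if $k$ is a field, and put $M^\vee=\Hom_k^\bullet(M,L)$. If $M$ is an $R$-module, then so is $M^\vee$, by the rule
\[
(r\lambda)(m)=(-1)^{|r||\lambda|}\lambda(j(r)m).
\]

\subsection{Duals and tensor products of dg Hecke modules}

Choose an injective resolution $\X\to\mathcal I$. The dg Hecke algebra is $H_U^\bullet=\End_G^\bullet(\mathcal I)^{op}$. Its cohomology is opposite to the Yoneda algebra $E^*=\Ext_G^*(\X,\X)$. In the standard situation Schneider \cite[Thm.~9]{DGA} proved that
\[
H:D(G)\longrightarrow D(H_U^\bullet),\qquad V\longmapsto\Hom_G^\bullet(\mathcal I,\bi V),
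\]
is an equivalence. Schneider and Sorensen \cite{SS2} then studied what becomes of duals and tensor products under $H$. Their Theorem A is an isomorphism of graded $E^*$-modules
\begin{equation}\label{f:SS}
H^*(U,R\iHom(V,k))\cong\Hom_k^{\mathrm{gr}}(H^*(U,V),k)[-d]^{\anti\otimes\chi_G}.
\end{equation}
Here $\chi_G$ is the duality character of \cite{SS1}, and $\anti$ is an anti-involution of $E^*$ which goes back to \cite{OS} (see also \cite{KOS}). They leave open whether $\anti$ reverses products at the dg level, and they ask for an intrinsic dg version of \eqref{f:SS}. Their Theorem B expresses the tensor product through a bimodule $H_U^\bullet(2)$. However, the associativity and unit constraints are obtained only by transport from $D(G)$, and an operad appears only in cohomology.

The closest later work we know is that of Heyer and Mann \cite[\S5]{HM}. Using prim duality in a six-functor formalism, they lift $\anti$ to the derived Hecke algebra in the sense of $\infty$-categories. Their construction requires $\cd U<\infty$, and in that range a derived form of \eqref{f:SS} is to be expected from it. We obtain a strict and explicit lift with no hypothesis on $(G,U,k)$, the exact range of validity of the duality theorem, and an extension of $\anti$ to all arities.

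\subsection{A summary of the main results}

Let $\cA$ be the algebra of homogeneous cochains on $G$. Our model $\cH$ of the dg Hecke algebra consists of equivariant $S\times S$-matrices with entries in $\cA$. It is a cochain version of Venkatesh's description of the graded Hecke algebra \cite[\S2]{Ven}. It acts on the complex $C(V)=(\cA\otimes V)^U$, and $H(V)$ becomes $C(\bi V)$. Our first result combines Proposition \ref{prop:model} with Theorems \ref{thm:anti} and \ref{thm:dual}.

\medskip

\noindent\textbf{Theorem A.} {\itshape Let $G$, $U$ and $k$ be arbitrary. The dg algebra $\cH$ is quasi-isomorphic to $H_U^\bullet$ and has an anti-involution lifting $\anti$. There is an explicit complex $\cD$ in $\Mod(G)$, independent of $U$, and for every complex $V$ a natural isomorphism of dg $\cH$-modules
\[
C(V)^\vee\cong\Hom_U^\bullet(V,\cD).
\]
If $\cd U<\infty$, it induces an isomorphism $H(V)^\vee\cong H(R\iHom(V,\cD))$ in $D(\cH)$.}

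\medskip

One cannot in general use $H_U^\bullet$ itself (Remark \ref{rem:necessary}). For $p$-adic Lie groups $\cD$ is a shifted character, and we prove the following in Theorem \ref{thm:Lie}.

\medskip

\noindent\textbf{Theorem B.} {\itshape Let $G$ be a $p$-adic Lie group of dimension $d$ and $k$ a field of characteristic $p$. For every $U$ there is a natural morphism in $D(\cH)$,
\[
\theta_V:H(V\otimes\chi_G^{-1})^\vee[-d]\longrightarrow H(R\iHom(V,k)).
\]
It is an isomorphism for all $V\in D(G)$ if and only if $U$ has no element of order $p$. If $U$ is pro-$p$ and $V\in\Mod(G)$, then $\theta_V$ is an isomorphism if and only if $V$ is a free $k[Q]$-module for every finite subgroup $Q\subseteq U$.}

\medskip

In the standard situation this says that the duality functor on dg modules is the shifted linear dual (Corollary \ref{cor:Delta}). Taking cohomology recovers \eqref{f:SS}. The results of Sections \ref{sec:tensor} and \ref{sec:hom} can be summarized as follows.

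\medskip

\noindent\textbf{Theorem C.} {\itshape For arbitrary $G$, $U$ and $k$ there is a cyclic dg operad $\cO$ with $h^*(\cO(n))=\Ext_G^*(\X,\X^{\otimes n})$ for $n\geq0$, and a quasi-isomorphism of dg algebras $\cH\to\cO(1)$ which takes $\anti$ to the cyclic symmetry. Suppose that $k$ is a field of characteristic $p$ and that $U$ is pro-$p$. Then
\[
M\boxtimes N=\cO(2)\otimes^{\mathbf L}_{\cO(1)\otimes\cO(1)}(M\otimes N)
\]
is a closed symmetric monoidal structure on $D(\cO(1))\simeq D(\cH)$ with unit $\cO(0)$. Its constraints are given by the compositions and symmetries of $\cO$. Its internal Hom satisfies
\[
\Hom^\boxtimes(M,N^\vee)\cong(M\boxtimes N)^\vee,\qquad \Hom^\boxtimes(H(V),H(W))\cong H(R\iHom(V,W)).
\]
If moreover $\cd U<\infty$, then $H$ is a symmetric monoidal equivalence.}

\medskip

Apart from its last sentence, Theorem C allows torsion in $U$ and groups over $\mathbb F_q((t))$. The constraints are defined by $\cO$ alone, although we use representations to prove that they are invertible and coherent. The pro-$p$ hypothesis cannot be omitted (Remark \ref{rem:prop}).

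\section{Lifting the duality functor}\label{sec:dual}

\subsection{Equivariant modules over the cochain algebra}

Let $\cA^n$ be the module of functions $G^{n+1}\to k$ which take finitely many values and are invariant under left translation by $K^{n+1}$ for some $K$. It is a filtered union of free $k$-modules, hence flat, and $G$ acts smoothly on it by diagonal left translation. For $a\in\cA^m$ and $b\in\cA^n$ put
\begin{align*}
(\partial a)(g_0,\dots,g_{m+1})&=\textstyle\sum_i(-1)^i a(g_0,\dots,\widehat{g_i},\dots,g_{m+1}),\\
(ab)(g_0,\dots,g_{m+n})&=a(g_0,\dots,g_m)\,b(g_m,\dots,g_{m+n}),\\
\bar a(g_0,\dots,g_m)&=\varepsilon_m\,a(g_m,\dots,g_0),\qquad \varepsilon_m=(-1)^{m(m+1)/2}.
\end{align*}
The first two formulas make $\cA$ a dg algebra. Since $\varepsilon_{m+1}=(-1)^{m+1}\varepsilon_m$ and $\varepsilon_{m+n}=(-1)^{mn}\varepsilon_m\varepsilon_n$, the map $a\mapsto\bar a$ is a $G$-equivariant anti-involution. This reversal is classical for singular cochains (cf.\ \cite{Ung}). The operator $a\mapsto a(1,-)$ shows that $k\to\cA$ is a $k$-linear homotopy equivalence. Hence $V\to\cA\otimes V$ is a quasi-isomorphism for every complex $V$.

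An \emph{equivariant $\cA$-module} is a complex in $\Mod(G)$ with a $G$-equivariant dg action of $\cA$. In the next lemma equivariance under $K$ suffices. For $K'\subseteq K$ we write $\tr_{K'}^K=\sum_{g\in K/K'}g$ for the trace on invariants. The symbol $C^\infty$ denotes locally constant $k$-valued functions.

\begin{lemma}\label{lem:basic}
Let $N$ be an equivariant $\cA$-module.
\begin{itemize}
\item[i.] The terms of $N$ are $K$-acyclic. All traces $N^{K'}\to N^K$ are surjective, and for $K'$ normal in $K$ the trace induces an isomorphism $(N^{K'})_{K/K'}\cong N^K$.
\item[ii.] The map $N^K\to(\cA\otimes N)^K$, $n\mapsto1\otimes n$, is a quasi-isomorphism. This holds more generally for every complex $N$ of $K$-acyclic representations.
\item[iii.] If $N$ is bounded below, or if $\cd K<\infty$, then $N^K\to(\bi N)^K$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
i. Coset representatives give a left $K$-equivariant map $G\to K$, and thus a $K$-equivariant algebra map $C^\infty(K)\to\cA^0$. For $K'$ normal in $K$, the characteristic functions $e_c$ of the cosets give $N^{K'}=\bigoplus_{c\in K/K'}e_cN^{K'}$ as graded modules. The group $K/K'$ permutes these summands simply transitively. In the limit over $K'$ we obtain $C^\infty(K)\otimes(N^i)^K\cong N^i$. Representations of this form have all the stated properties.

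ii. If $N$ lies in a single degree, then $\cA\otimes N$ is a $K$-acyclic resolution of $N$ by i, and the claim follows. Induction on the length gives the bounded case. Since $\cA$ lies in non-negative degrees, the cohomology of either side in degree $j$ depends only on the $N^i$ with $i\leq j+1$. This gives the bounded below case. Finally, every $N$ is the union of its stupid truncations $\sigma^{\geq-m}N$.

iii. The cone of $N\to\bi N$ is an exact complex of $K$-acyclic representations, and in the first case we may take it bounded below. In either case dimension shifting shows that its modules of cocycles are $K$-acyclic. So its $K$-invariants are exact.
\end{proof}

In particular the functor $V\mapsto(\cA\otimes V)^K$ is exact and commutes with direct sums and filtered colimits. If $\cd K<\infty$, it also preserves acyclic complexes.

\subsection{The strict anti-involution}

Let $I$ be a non-empty finite set. A $G$-stable subset $Z\subseteq S^I$ is called \emph{small} if it has finitely many orbits. Compact groups have finite orbits on $S^I$. So $Z$ is small if and only if one, or equivalently each, of the projections $Z\to S$ has finite fibres.

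\begin{definition}
Let $\cH$ be the complex of $G$-equivariant maps $h:S\times S\to\cA$ with small support. It is a dg algebra under
\[
(hh')(x,z)=\sum_{y\in S}h(x,y)h'(y,z).
\]
For an equivariant $\cA$-module $N$, let $\Gamma(N)\cong N^U$ be the complex of $G$-equivariant maps $m:S\to N$, with the $\cH$-action $(hm)(x)=\sum_yh(x,y)m(y)$. We put $C(V)=\Gamma(\cA\otimes V)$.
\end{definition}

View $P=\cA\otimes\X$ as the space of finitely supported rows $S\to\cA$. It is an $(\cA,\cH)$-bimodule and a resolution of $\X$, and $\Gamma(P)=\cH$. Multiplying rows with columns gives a map $P\otimes_\cH\Gamma(N)\to N$. Its adjoint yields an $\cH$-linear map
\[
c_N:\Gamma(N)\longrightarrow\Hom_G^\bullet(P,N)\longrightarrow\Hom_G^\bullet(P,\bi N).
\]
Restriction along $\X\to P$ is a quasi-isomorphism from the target to $(\bi N)^U$. It turns $c_N$ into the canonical map $N^U\to(\bi N)^U$.

\begin{proposition}\label{prop:model}
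\begin{itemize}
\item[i.] The dg algebras $\cH$ and $H_U^\bullet$ are quasi-isomorphic. There is an equivalence $D(H_U^\bullet)\simeq D(\cH)$ under which $H(V)$ becomes $\Hom_G^\bullet(P,\bi V)$.
\item[ii.] The morphism $C(V)\xrightarrow{c}H(\cA\otimes V)\cong H(V)$ is an isomorphism in $D(\cH)$ if $V$ is homotopically injective, if $V$ is bounded below, or if $\cd U<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
i. Choose a chain map $\sigma:P\to\mathcal I$ under $\X$. It is a cocycle in the $(\cH,H_U^\bullet)$-bimodule $B=\Hom_G^\bullet(P,\mathcal I)$. Acting on $\sigma$ gives maps $\cH\to B\leftarrow H_U^\bullet$. The first is $c_P$, a quasi-isomorphism by Lemma \ref{lem:basic}.iii. The second is a quasi-isomorphism because $\sigma$ is one and $\mathcal I$ is homotopically injective. Hence $B\otimes^{\mathbf L}_{H_U^\bullet}-$ is an equivalence (cf.\ \cite{Kel}). The composition map $B\otimes^{\mathbf L}_{H_U^\bullet}\Hom_G^\bullet(\mathcal I,\bi V)\to\Hom_G^\bullet(P,\bi V)$ is $\sigma^*$ on underlying complexes, so it is an isomorphism.

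To link the algebras themselves, take the triangular algebra $\left(\begin{smallmatrix}\cH&B[-1]\\0&H_U^\bullet\end{smallmatrix}\right)$ and add the commutator with $\sigma$ to its differential. The projections to the two diagonal entries are maps of dg algebras. Their kernels are shifted cones of the two quasi-isomorphisms above, hence acyclic.

ii. The last two cases follow from Lemma \ref{lem:basic}.iii. In the first case we may replace $V$ by the homotopy equivalent complex $\bi V$. Consider $V^U\to(\cA\otimes V)^U\to(\bi(\cA\otimes V))^U$. The first map is a quasi-isomorphism by Lemma \ref{lem:basic}.ii, and the composite is a homotopy equivalence.
\end{proof}

From now on $H(V)$ means the $\cH$-module $\Hom_G^\bullet(P,\bi V)$.

\begin{theorem}\label{thm:anti}
The formula $\anti(h)(x,y)=\overline{h(y,x)}$ defines an anti-involution of $\cH$. On cohomology it induces the anti-involution of \cite{SS2}.
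\end{theorem}

\begin{proof}
Clearly $\anti$ is a chain map with $\anti^2=1$. Moreover
\[
\anti(hh')(x,z)=\sum_y\overline{h(z,y)h'(y,x)}=(-1)^{|h||h'|}\sum_y\anti(h')(x,y)\,\anti(h)(y,z).
\]
Let $k\to J$ be an injective resolution in $\Mod(G)$. In \cite[\S2.2]{SS2} the anti-involution is induced by the operator $\alpha\mapsto[g\mapsto g^{-1}\alpha(g^{-1})]$ on $\ind_U^G(J)^U$. The substitution $\alpha(g)=g^{-1}h(o,go)$ identifies this complex with that of equivariant matrices $S\times S\to J$ of small support. Since
\[
g^{-1}\alpha(g^{-1})=h(o,g^{-1}o)=g^{-1}h(go,o),
\]
the operator becomes transposition. Choose an equivariant chain map $\iota:\cA\to J$ under $k$. Applied entrywise, it identifies $h^*(\cH)$ with $E^*$ as a graded module. The maps $\iota$ and $a\mapsto\iota(\bar a)$ both extend the identity of $k$, so they are equivariantly homotopic. Applying the homotopy entrywise proves the claim.
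\end{proof}

\begin{remark}\label{rem:necessary}
For $G=\mathbb Z$, $U=1$ and $k$ a field, no choice of $\mathcal I$ gives $R=\End_G^\bullet(\mathcal I)$ a graded anti-automorphism. An idempotent $e\in R^0$ with $eR^0e$ local cuts out an indecomposable injective $k[t^{\pm1}]$-module in a single degree. Either this module is $k(t)$ and $eR^0e$ is a field, or it is torsion and $eR^0e$ is a discrete valuation ring. An anti-automorphism would preserve these two types. If $e$ has the first type and $f$ the second, then $eRf=0$. But $fRe\neq0$ for some such pair, since $k(t)\to k(t)/k[t^{\pm1}]$ is a direct summand of $\mathcal I$.
\end{remark}

\subsection{The $\cH$-equivariance of the trace pairing}

We apply Tate's construction of dualizing modules (cf.\ \cite[Ch.~I]{Se3}) at the cochain level. For an equivariant $\cA$-module $N$ put
\[
N^\dagger=\varinjlim_K\,(N^K)^\vee,\qquad\qquad \cD=\cA^\dagger,
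\]
with transition maps dual to the traces. By transport of structure $N^\dagger$ is a complex in $\Mod(G)$. By Lemma \ref{lem:basic}.i the transition maps are injective and $(N^\dagger)^K=(N^K)^\vee$. Denote the resulting pairing of $(N^\dagger)^K$ with $N^K$ by $\langle\ ,\ \rangle_K$. For $K'\subseteq K$ we have
\begin{align}
\langle\lambda,\tr_{K'}^Kn\rangle_K&=\langle\lambda,n\rangle_{K'}&&\text{for }\lambda\in(N^\dagger)^K,\ n\in N^{K'},\label{f:tr1}\\
\langle\tr_{K'}^K\lambda,n\rangle_K&=\langle\lambda,n\rangle_{K'}&&\text{for }\lambda\in(N^\dagger)^{K'},\ n\in N^K.\label{f:tr2}
\end{align}
The first identity holds by definition. For the second, choose an open $K''\subseteq K'$ which is normal in $K$, and write $n=\tr_{K''}^Kn_0$. By \eqref{f:tr1} the left side equals
\[
\sum_{g\in K/K'}\langle g\lambda,n_0\rangle_{K''}=\sum_{g\in K/K'}\langle\lambda,g^{-1}n_0\rangle_{K''}=\Big\langle\lambda,\tr_{K''}^{K'}\sum_{g\in K/K'}g^{-1}n_0\Big\rangle_{K'}=\langle\lambda,n\rangle_{K'}.
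\]
We make $N^\dagger$ an equivariant $\cA$-module by
\[
\langle a\lambda,n\rangle_K=(-1)^{|a||\lambda|}\langle\lambda,\bar an\rangle_K,
\]
where $K$ fixes $a$ and $\lambda$. By \eqref{f:tr1} this does not depend on $K$.

\begin{proposition}\label{prop:linear}
The identification $(N^\dagger)^U=(N^U)^\vee$ is an isomorphism of dg $\cH$-modules $\Gamma(N^\dagger)\cong\Gamma(N)^\vee$.
\end{proposition}

\begin{proof}
For $\lambda\in\Gamma(N^\dagger)$ and $m\in\Gamma(N)$, the element $\langle\lambda,m\rangle=\langle\lambda(x),m(x)\rangle_{G_x}$ is independent of $x\in S$. It suffices to consider $h\in\cH$ supported on the orbit of a single pair $(x,y)$. Put $a=h(x,y)$ and $K=G_x\cap G_y$. Then
\[
(h\lambda)(x)=\tr_K^{G_x}(a\lambda(y)),\qquad(\anti(h)m)(y)=\tr_K^{G_y}(\bar a\,m(x)).
\]
Using first \eqref{f:tr2} and then \eqref{f:tr1} we obtain
\[
\langle h\lambda,m\rangle=\langle a\lambda(y),m(x)\rangle_K=(-1)^{|h||\lambda|}\langle\lambda(y),\bar a\,m(x)\rangle_K=(-1)^{|h||\lambda|}\langle\lambda,\anti(h)m\rangle.\qedhere
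\]
\end{proof}

\begin{proposition}\label{prop:hom}
For every complex $V$ in $\Mod(G)$ there is a natural isomorphism of equivariant $\cA$-modules $(\cA\otimes V)^\dagger\cong\iHom(V,\cD)$. For every complex $V$ in $\Mod(K)$ the same formula gives $((\cA\otimes V)^K)^\vee\cong\Hom_K^\bullet(V,\cD)$.
\end{proposition}

\begin{proof}
Send $\lambda$ to the map $f_\lambda$ determined by
\[
\langle f_\lambda(v),a\rangle_{K'}=(-1)^{|a||v|}\langle\lambda,a\otimes v\rangle_{K'}\qquad(a\in\cA^{K'}),
\]
where $K'$ fixes $\lambda$ and $v$. This is independent of $K'$ by \eqref{f:tr1}. By construction $\lambda\mapsto f_\lambda$ is an equivariant $\cA$-linear chain map. Bijectivity can be tested on $K$-invariants, so it remains to prove the second assertion.

We may ignore differentials and assume that $V$ lies in one degree. Both sides turn direct sums into products and cokernels into kernels. This reduces us to $V=k[K/K']$, with its canonical generator $v$. In that case $a\mapsto\tr_{K'}^K(a\otimes v)$ identifies $\cA^{K'}$ with $(\cA\otimes V)^K$, and evaluation at $v$ identifies $\Hom_K^\bullet(V,\cD)$ with $\cD^{K'}=(\cA^{K'})^\vee$. By \eqref{f:tr1} our map becomes the identity.
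\end{proof}

\begin{theorem}\label{thm:dual}
For every complex $V$ there is a natural isomorphism of dg $\cH$-modules $C(V)^\vee\cong\Gamma(\iHom(V,\cD))$. It induces a natural morphism
\[
\nu_V:H(V)^\vee\longrightarrow H(R\iHom(V,\cD))
\]
in $D(\cH)$, which is an isomorphism if $\cd U<\infty$.
\end{theorem}

\begin{proof}
The first assertion combines the two propositions. With $J=\bi V$, let $\nu_V$ be the composite
\[
H(V)^\vee\cong C(J)^\vee\cong\Gamma(\iHom(J,\cD))\xrightarrow{\ c\ }H(\iHom(J,\cD))\longrightarrow H(\iHom(J,\bi\cD)).
\]
Suppose $\cd U<\infty$. Then $c$ is a quasi-isomorphism by Lemma \ref{lem:basic}.iii. Whenever $\cd K<\infty$, Proposition \ref{prop:hom} shows that $\Hom_K^\bullet(-,\cD)$ preserves acyclic complexes. Thus $\cD$ is homotopically injective over $K$, and
\begin{equation}\label{f:cone}
\mathcal T=\operatorname{cone}(\cD\to\bi\cD)\quad\text{is contractible over $K$ if $\cd K<\infty$.}
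\end{equation}
This applies to all open $K\subseteq U$. So the last arrow is an isomorphism too.
\end{proof}

\subsection{Applications to $p$-adic Lie groups}

In this subsection $G$ is a $p$-adic Lie group of dimension $d$ and $k$ is a field of characteristic $p$. We use the following results of Lazard and Serre (\cite{Laz}, \cite{Se1}, \cite[I.4.5]{Se3}). If $K$ has no element of order $p$, then $\cd K=d$. The torsion free pro-$p$ subgroups $K$ are cofinal, and they are Poincar\'e groups of dimension $d$. Between two such groups, corestriction on $H^i(-,k)$ is dual to restriction on $H^{d-i}(-,k)$.

We have $h^{-i}(\cD)=\varinjlim_KH^i(K,k)^\vee$, with transition maps dual to corestriction. This vanishes for $i\neq d$, because every class of positive degree restricts to zero on a small subgroup. The space $\varprojlim_KH^d(K,k)$ is a line. Conjugation acts on it by the character $\chi=\chi_G$, normalized as in \cite[\S2.2]{SS2}. Hence
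\[
\cD\cong\chi^{-1}[d]\qquad\text{in }D(G).
\]
We fix such an isomorphism and define
\[
\theta_V=\nu_{V\otimes\chi^{-1}}[-d]:\ H(V\otimes\chi^{-1})^\vee[-d]\longrightarrow H(R\iHom(V,k)).
\]
Note that $\chi$ is trivial on pro-$p$ subgroups. Also, as $k$ is a field, $\iHom(V,-)$ is right adjoint to an exact functor and so preserves homotopically injective complexes. Thus the target of $\theta_V$ has cohomology $\Ext_U^*(V,k)$.

\begin{theorem}\label{thm:Lie}
\begin{itemize}
\item[i.] The map $\theta_V$ is an isomorphism for all $V\in D(G)$ if and only if $U$ has no element of order $p$.
\item[ii.] If $U$ is pro-$p$ and $V\in\Mod(G)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\theta_V$ is an isomorphism;
\item[(b)] $\Ext_U^i(V,k)$ and $H^{d-i}(U,V)^\vee$ are isomorphic vector spaces for every $i\in\mathbb Z$;
\item[(c)] $V$ has finite injective dimension in $\Mod(U)$;
\item[(d)] $V$ is a free $k[Q]$-module for every finite subgroup $Q\subseteq U$.
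\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
i. If $U$ has no element of order $p$, apply Theorem \ref{thm:dual}. Otherwise $U$ contains an open pro-$p$ subgroup $K$ with torsion. Then $\cd K=\infty$, so $H^{d+1}(K,k)\neq0$. This space is a direct summand of $H^{d+1}(U,\ind_K^Gk)$. For $V=\ind_K^G(k)\otimes\chi$ the source of $\theta_V$ therefore has cohomology in degree $-1$, whereas the target has none.

ii. Clearly (a) implies (b), and (b) for $i=-1$ gives $H^{d+1}(U,V)=0$. Let $V\to I^\bullet$ be the minimal injective resolution in $\Mod(U)$. As $U$ is pro-$p$, the socle of $I^j$ is $(I^j)^U=H^j(U,V)$. So the vanishing of any one $H^j(U,V)$, $j\geq0$, implies (c).

(c)$\Rightarrow$(a). On underlying complexes $\nu_V$ is the map $\Hom_U^\bullet(\bi V,\cD)\to\Hom_U^\bullet(\bi V,\bi\cD)$. Over $U$ the complex $\bi V$ is homotopy equivalent to a bounded complex of injectives. It thus suffices to show that $\Hom_U^\bullet(I,\mathcal T)$ is acyclic for each injective $I\in\Mod(U)$. Choose a torsion free open $K\subseteq U$. The embedding $I\to\Ind_K^UI=\ind_K^UI$ splits. So $\Hom_U^\bullet(I,\mathcal T)$ is a direct summand of $\Hom_K^\bullet(I,\mathcal T)$, which is acyclic by \eqref{f:cone}. The same argument applies to $V\otimes\chi^{-1}$.

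(c)$\Rightarrow$(d). The injectives of $\Mod(U)$ are direct sums of copies of $C^\infty(U)$, and these are free over $k[Q]$. A finite injective resolution of $V$ therefore splits over $k[Q]$. Hence $V$ is projective over the local ring $k[Q]$, and so free.

(d)$\Rightarrow$(c). We use Serre's tensor induction argument (\cite{Se2}; see \cite{Sym} for profinite groups). Let $K$ be a torsion free open normal subgroup of $U$. Take a finite injective resolution of $k$ in $\Mod(K)$. Its terms are direct sums of copies of $C^\infty(K)$, hence equivariant $C^\infty(K)$-modules. Its tensor induction $Z$ is a finite resolution of $k$ in $\Mod(U)$. The terms of $Z$ are equivariant modules over $C^\infty(Y)$, where $Y=\prod_{uK\in U/K}uK$ is the profinite $U$-space of transversals. Since $K$ acts freely on $Y$, all stabilizers $U_y$ are finite.

Put $N=Z^i\otimes V$. Then $H^j(U,N)$ is a module over $C^\infty(U\backslash Y)$. Localization at an orbit $Uy$ is a filtered colimit, so it commutes with $H^j(U,-)$. The localization of $N$ is an equivariant $C^\infty(U/U_y)$-module with stalk $Z_y^i\otimes V$ at $y$. Its canonical map to $\Ind_{U_y}^U(Z_y^i\otimes V)$ is bijective on all stalks, hence bijective. By Shapiro's lemma the localization of $H^j(U,N)$ is $H^j(U_y,Z_y^i\otimes V)$, which vanishes for $j>0$ by (d). Thus $Z\otimes V$ is a finite $U$-acyclic resolution of $V$, and $H^j(U,V)=0$ for large $j$.
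\end{proof}

In the standard situation $\chi$ is a function on $S$, and
\[
\anti_\chi(h)(x,y)=\chi(x)\chi(y)^{-1}\,\overline{h(y,x)}
\]
is another anti-involution of $\cH$. Setting $x=o$ shows that it lifts the map $\anti\otimes\chi_G=(\chi_G^{-1}\cdot)\circ\anti$ of \cite{SS2}. As there, let $\Delta$ be the functor on $D(\cH)$ which corresponds to $R\iHom(-,k)$ under $H$.

\begin{corollary}\label{cor:Delta}
In the standard situation there is a natural isomorphism
\[
\Delta(M)\cong\Hom_k^\bullet(M,k)[-d]
\]
in $D(\cH)$, where $\cH$ acts on the right-hand side through $\anti_\chi$.
\end{corollary}

\begin{proof}
The map $m\mapsto[x\mapsto\chi(x)m(x)]$ is an isomorphism of complexes $C(V\otimes\chi^{-1})\to C(V)$. It takes the action of $h$ to that of the matrix $\chi(x)\chi(y)^{-1}h(x,y)$. Now apply Theorem \ref{thm:Lie}.i and the fact that $H$ is an equivalence.
\end{proof}

\section{Lifting the tensor product}\label{sec:tensor}

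\subsection{A cyclic operad of cochains}

We return to arbitrary $G$, $U$ and $k$. A \emph{cyclic dg operad} $\mathcal Q$ (cf.\ \cite{GK}) assigns a complex $\mathcal Q((I))$ to each non-empty finite set $I$, functorially in bijections. It has a unit, which is a symmetric cocycle in $\mathcal Q((\{0,1\}))$, and chain maps
\[
{}_i\circ_{i'}:\mathcal Q((I\sqcup\{i\}))\otimes\mathcal Q((\{i'\}\sqcup I'))\longrightarrow\mathcal Q((I\sqcup I'))\qquad(I\sqcup I'\neq\emptyset).
\]
These are equivariant, associative, graded commutative and unital. Thus a tree with set of legs $I$, whose vertices are decorated by elements of $\mathcal Q$, has a well defined composite in $\mathcal Q((I))$. The complexes $\mathcal Q(n)=\mathcal Q((\{0,\dots,n\}))$ form an operad with output $0$, and the transposition is an anti-involution of the dg algebra $\mathcal Q(1)$. Conversely, we regard $\cA$ as a cyclic operad concentrated on sets with two elements.

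We want to replace matrices by tensors $S^I\to\cA$ and to compose them by contracting indices. This would need $\cA$ to be commutative, so we first enlarge the coefficients. Let $\mathrm{Cyc}(I)$ be the set of cyclic orders on $I$. Under splicing these sets form the associative cyclic operad. Let $\cE((I))$ be the normalized chain complex of the contractible simplicial set $[n]\mapsto\mathrm{Cyc}(I)^{n+1}$, placed in non-positive degrees. The shuffle map is associative and symmetric, so $\cE$ is a cyclic dg operad. It is the Barratt--Eccles operad (cf.\ \cite{BF}). We have $\cE((I))=k$ for $|I|\leq2$, and we denote the generator of $\cE(0)$ by $e$.

\begin{definition}
Let $\cP$ be the coproduct of $\cE$ and $\cA$ in the category of cyclic dg operads.
\end{definition}

The group $G$ acts on $\cP$ through $\cA$. The action is smooth, since $\cP$ is spanned by composites of smooth vectors. Composition at the leg $0$ makes $\cP(n)$ an equivariant $\cA$-module.

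We need a normal form for $\cP$; see \cite{BO} for the analogue for topological operads. Let $\cA_+$ be the kernel of the augmentation $\cA\to k$ which evaluates $0$-cochains at $1\in G$. It is a dg ideal stable under reversal, and $\cA=k\oplus\cA_+$, although not equivariantly. Consider trees with legs $I$, with black vertices of any positive valence and white vertices of valence two. The tree without vertices is allowed if $|I|=2$. Call a tree \emph{reduced} if adjacent vertices have different colours and no black vertex has valence two. For a tree $\tau$ let $w(\tau)$ be the number of white vertices, and let $\Aut(\tau)$ be the group of automorphisms fixing the legs. Let $\cE_\tau$ be the tensor product of the $\cE((I_v))$, where $v$ runs over the black vertices and $I_v$ is the set of half-edges at $v$.

\begin{lemma}\label{lem:normal}
As complexes of $k$-modules,
\[
\cP((I))=\bigoplus_\tau\ \cE_\tau\otimes_{k[\Aut(\tau)]}\cA_+^{\otimes w(\tau)},
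\]
where $\tau$ runs over the isomorphism classes of reduced trees with legs $I$. Each $\cE_\tau$ is a bounded above complex of free $k[\Aut(\tau)]$-modules.
\end{lemma}

\begin{proof}
The same sum, taken over all trees, is the free cyclic operad on $\cE\oplus\cA_+$. The coproduct is its quotient by three moves:
\begin{itemize}
\item[--] contract an edge between two black vertices, composing in $\cE$;
\item[--] contract an edge between two white vertices, multiplying in $\cA_+$;
\item[--] erase a black vertex of valence two, keeping its decoration as a scalar.
\end{itemize}
Each move lowers the number of vertices. Two moves on the same tree either commute or give the same result. For two contractions at a common vertex this is associativity. For the contraction of a black edge and the erasure of one of its ends it is the unit axiom. The other cases are clear. By induction on the number of vertices, every decorated tree has a unique reduction. Reduction is therefore a projection onto the sum over reduced trees, and its kernel is spanned by the relations.

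The group $\Aut(\tau)$ permutes, up to sign, the basis of $\cE_\tau$ given by tuples of non-degenerate simplices. An automorphism which fixes such a tuple preserves a cyclic order at each vertex. Since it also fixes a leg, it is the identity.
\end{proof}

Call a map $\phi$ of complexes in $\Mod(G)$ a \emph{strong equivalence} if $C(\phi\otimes V)$ is a quasi-isomorphism for every complex $V$. By Lemma \ref{lem:basic}.ii, applied to $\cA\otimes V$, the map $k\to\cA$ is a strong equivalence. Equivalently,
\begin{equation}\label{f:acyclic}
C((\cA/k)\otimes V)\quad\text{is acyclic for every }V.
\end{equation}

\begin{proposition}\label{prop:strong}
Every cyclic order on $I$ defines a strong equivalence $k\to\cP((I))$. Let $\phi$ be one of the maps
\[
\cA\to\cP(1),\qquad\quad \cP(n)\to\cP(0),\quad q\mapsto q(e,\dots,e).
\]
Then $(\phi\otimes V)^U$ is a quasi-isomorphism for every complex $V$.
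\end{proposition}

\begin{proof}
Let $\Fil_r\subseteq\cP((I))$ be the span of the composites with at most $r$ factors from $\cA$. This is a $G$-stable subcomplex. The moves do not increase $w(\tau)$, so $\Fil_r$ is the sum of the terms with $w(\tau)\leq r$ in Lemma \ref{lem:normal}. In particular the filtration is exhaustive and $k$-split, and $\Fil_0=\cE((I))$. Moreover there are $G$-equivariant isomorphisms
\[
\Fil_r/\Fil_{r-1}\cong\bigoplus_{w(\tau)=r}\cE_\tau\otimes_{k[\Aut(\tau)]}(\cA/k)^{\otimes r}.
\]
Since $\cE_\tau$ has free terms and trivial $G$-action, we get
\[
C\big((\Fil_r/\Fil_{r-1})\otimes V\big)\cong\bigoplus_{w(\tau)=r}\cE_\tau\otimes_{k[\Aut(\tau)]}C\big((\cA/k)^{\otimes r}\otimes V\big).
\]
For $r\geq1$ this is acyclic by \eqref{f:acyclic}, because a bounded above complex of free modules is homotopically flat. So $\cE((I))\to\cP((I))$ is a strong equivalence. A cyclic order gives a homotopy equivalence $k\to\cE((I))$, and the first assertion follows.

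The maps $\phi$ take the unit of $\cA$, respectively a cyclic order, to a cyclic order. Hence they are strong equivalences. As they are maps of equivariant $\cA$-modules, Lemma \ref{lem:basic}.ii gives the second assertion.
\end{proof}

\subsection{The Hecke operad}

\begin{definition}
Let $\cO((I))$ be the complex of $G$-equivariant maps $S^I\to\cP((I))$ with small support. For $x\in S^I$ and $x'\in S^{I'}$ define
\[
(f\,{}_i\circ_{i'}f')(x,x')=\sum_{y\in S}f(x,y)\,{}_i\circ_{i'}f'(y,x').
\]
\end{definition}

The set of triples $(x,y,x')$ for which both factors are nonzero is small, since it has finite fibres over the coordinate $y$. As $I\sqcup I'\neq\emptyset$, the sum is therefore finite and has small support. The unit is the identity matrix. An iterated composite along a tree is the sum of the corresponding composites in $\cP$ over all labellings of the inner edges by $S$. So $\cO$ inherits the axioms of a cyclic dg operad from $\cP$. We put $\cR=\cO(1)$ and denote its anti-involution by $\anti$ as well.

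For a complex $V$ let $F(V)$ be the complex of equivariant maps $S\to\cP(0)\otimes V$. Thus $F(k)=\cO(0)$. The maps $\cP(n)\otimes\cP(0)^{\otimes n}\to\cP(0)$ induce
\begin{equation}\label{f:action}
\cO(n)\otimes F(V_1)\otimes\dots\otimes F(V_n)\longrightarrow F(V_1\otimes\dots\otimes V_n)
\end{equation}
by the formula
\[
f(m_1,\dots,m_n)(x_0)=\sum_{x_1,\dots,x_n}f(x_0,\dots,x_n)\big(m_1(x_1),\dots,m_n(x_n)\big).
\]
For the same reason as before, these maps are unital, $\Sigma_n$-equivariant and compatible with composition in $\cO$. In particular $F(V)$ is an $\cR$-module. Let $\delta\in F(\X)$ be the cocycle $x\mapsto e\otimes x$.

\begin{theorem}\label{thm:operad}
The following maps are quasi-isomorphisms:
\begin{itemize}
\item[i.] the map $\cH\to\cR$ of dg algebras with anti-involution induced by $\cA\to\cP(1)$;
\item[ii.] the $\cH$-linear map $C(V)\to F(V)$ induced by $a\mapsto a(e)$, for every complex $V$;
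\item[iii.] the map $\cO(n)\to F(\X^{\otimes n})$, $f\mapsto f(\delta,\dots,\delta)$, for every $n\geq0$.
\end{itemize}
In particular $h^*(\cO(n))\cong\Ext_G^*(\X,\X^{\otimes n})$.
\end{theorem}

\begin{proof}
Setting $x_0=o$ identifies $\cO(n)$ with $(\cP(n)\otimes\X^{\otimes n})^U$, and $F(V)$ with $(\cP(0)\otimes V)^U$. The three maps are then composites of maps $(\phi\otimes W)^U$ as in Proposition \ref{prop:strong}, with $W=\X$, $V$ and $\X^{\otimes n}$ respectively. The last assertion follows from Proposition \ref{prop:model}.ii.
\end{proof}

We identify $D(\cR)$ with $D(\cH)$ by restriction. By i this is compatible with $M\mapsto M^\vee$.

\subsection{The monoidal structure}

For the rest of the paper $k$ is a field of characteristic $p$ and $U$ is pro-$p$. Let $\mathcal N\subseteq\mathrm K(G)$ be the thick subcategory of complexes $V$ for which $C(V)$ is acyclic, and put $D_U(G)=\mathrm K(G)/\mathcal N$. The equivalence in the next proposition is a form of Schneider's theorem and of its extension to semiderived categories by Positselski \cite{Pos}. We include the short proof which our model provides.

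\begin{proposition}\label{prop:equiv}
The functor $C$ induces an equivalence $D_U(G)\simeq D(\cH)$. The subcategory $\mathcal N$ is a tensor ideal and consists of acyclic complexes. If $\cd U<\infty$, then $D_U(G)=D(G)$.
\end{proposition}

\begin{proof}
For an equivariant $\cA$-module $N$ the action map $C(N)\to\Gamma(N)$ is $\cH$-linear. It is left inverse to the map in Lemma \ref{lem:basic}.ii, hence a quasi-isomorphism. Put $T(M)=P\otimes_\cH\bp M$. The natural map $\bp M\to\Gamma(T(M))$ is bijective, since $\Gamma(P)=\cH$ and $\Gamma$ commutes with direct sums. Thus $CT(M)\cong M$. It also follows that $C$ inverts the evaluation map $TC(V)\to\cA\otimes V$. By \eqref{f:acyclic} it inverts $V\to\cA\otimes V$ too. Hence $TC(V)\cong V$ naturally in $D_U(G)$.

Let $V\in\mathcal N$, and let $W$ be any complex in $\Mod(U)$. Then $W$ is a filtered union of finite dimensional subcomplexes. As $U$ is pro-$p$, these are iterated extensions of shifts of $k$. So $(\cA\otimes V\otimes W)^U$ is acyclic, and $\mathcal N$ is a tensor ideal. Taking $W=C^\infty(U)$ shows that $\cA\otimes V$, and hence $V$, is acyclic. The last assertion follows from Lemma \ref{lem:basic}.iii.
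\end{proof}

Thus $\otimes$ makes $D_U(G)$ a symmetric monoidal category, and $F:D_U(G)\to D(\cR)$ is an equivalence.

\begin{definition}
For $n\geq0$ and $M_1,\dots,M_n\in D(\cR)$ let
\[
\boxtimes_n(M_1,\dots,M_n)=\cO(n)\otimes_{\cR^{\otimes n}}(\bp M_1\otimes\dots\otimes\bp M_n).
\]
We write $M\boxtimes N=\boxtimes_2(M,N)$ and $\mathbf 1=\boxtimes_0=\cO(0)$, and we identify $\boxtimes_1(M)$ with $M$.
\end{definition}

Composition in $\cO$, preceded by the maps $\bp M\to M$, gives natural transformations
\[
\gamma:\boxtimes_m\circ(\boxtimes_{n_1},\dots,\boxtimes_{n_m})\longrightarrow\boxtimes_{n_1+\dots+n_m}.
\]
As special cases we obtain
\begin{gather}
(M_1\boxtimes M_2)\boxtimes M_3\xrightarrow{\ \gamma\ }\boxtimes_3(M_1,M_2,M_3)\xleftarrow{\ \gamma\ }M_1\boxtimes(M_2\boxtimes M_3),\label{f:assoc}\\
\mathbf 1\boxtimes M\xrightarrow{\ \gamma\ }M\xleftarrow{\ \gamma\ }M\boxtimes\mathbf 1.\label{f:unit}
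\end{gather}
Interchanging the legs $1$ and $2$, together with the two factors, gives $s:M\boxtimes N\cong N\boxtimes M$. Finally \eqref{f:action} induces
\[
\mu_n:\boxtimes_n(F(V_1),\dots,F(V_n))\longrightarrow F(V_1\otimes\dots\otimes V_n).
\]

\begin{theorem}\label{thm:tensor}
All the maps $\mu_n$ and $\gamma$ are isomorphisms in $D(\cR)$. With the constraints \eqref{f:assoc}, \eqref{f:unit} and $s$, the category $(D(\cR),\boxtimes,\mathbf 1)$ is symmetric monoidal, and $(F,\mu_2,\mu_0)$ is a symmetric monoidal equivalence $D_U(G)\simeq D(\cR)$. In particular $H:D(G)\to D(\cH)$ is a symmetric monoidal equivalence if $\cd U<\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:operad}.iii the map $\cR\to F(\X)$, $r\mapsto r\delta$, is a semifree resolution. For $V_1=\dots=V_n=\X$ it identifies $\mu_n$ with $f\mapsto f(\delta,\dots,\delta)$, which is a quasi-isomorphism by the same theorem. The source and target of $\mu_n$ are triangulated and preserve direct sums in each variable. By Proposition \ref{prop:equiv} the object $\X$ generates $D_U(G)$ under shifts, cones and direct sums. Treating one variable at a time, we conclude that $\mu_n$ is always an isomorphism.

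The compatibility of \eqref{f:action} with composition and the naturality of $\bp M\to M$ give
\begin{equation}\label{f:coherence}
\mu_{n_1+\dots+n_m}\circ\gamma=\mu_m\circ\boxtimes_m(\mu_{n_1},\dots,\mu_{n_m}).
\end{equation}
Since $F$ is essentially surjective, $\gamma$ is an isomorphism. By \eqref{f:coherence} and the equivariance of \eqref{f:action}, the isomorphisms $\mu_2$ and $\mu_0$ carry \eqref{f:assoc}, \eqref{f:unit} and $s$ to the images under $F$ of the constraints of $\otimes$. The coherence axioms hold in $D_U(G)$, so they hold in $D(\cR)$, and $F$ is symmetric monoidal. The last assertion follows from Propositions \ref{prop:model}.ii and \ref{prop:equiv}.
\end{proof}

In the standard situation $\boxtimes$ therefore agrees with the product in \cite[Thm.~B]{SS2}.

\begin{remark}\label{rem:prop}
The maps $\gamma$ are defined for every $U$, but need not be invertible if $U$ is not pro-$p$. Let $G=\Sigma_3$, $U=\Sigma_2$ and $p>3$. Write $\X=k\oplus W$ and put $M=F(W)$. The maps $\mu_n$ are still isomorphisms on direct summands of $\X$. Since $W\otimes W=\X\oplus\mathrm{sgn}$ and $\mathrm{sgn}^U=0$, we have $M\boxtimes M\cong F(\X)$. So $(M\boxtimes M)\boxtimes M\simeq(\X\otimes W)^U$ has dimension $3$, while $\boxtimes_3(M,M,M)\simeq(W^{\otimes3})^U$ has dimension $4$.
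\end{remark}

\section{Cyclic symmetry and the internal $\Hom$-functor}\label{sec:hom}

We keep the assumptions that $k$ is a field of characteristic $p$ and that $U$ is pro-$p$. The following definition is modelled on \cite[\S4]{SS2}.

\begin{definition}
For $M,N\in D(\cR)$ let $\Hom^\boxtimes(M,N)=R\Hom_\cR(\cO(2)\otimes_\cR\bp M,N)$. The tensor product is taken at the leg $2$, and $\cR$ acts on the result through the leg $1$.
\end{definition}

The tensor-Hom adjunction for the bimodule $\cO(2)\otimes_\cR\bp M$ shows that $\Hom^\boxtimes(M,-)$ is right adjoint to $-\boxtimes M$. The cyclic structure relates this functor to linear duality.

\begin{theorem}\label{thm:cyclic}
There are natural isomorphisms $\Hom^\boxtimes(M,N^\vee)\cong(M\boxtimes N)^\vee$. In particular $\Hom^\boxtimes(M,\mathbf 1^\vee)\cong M^\vee$.
\end{theorem}

\begin{proof}
Let $M_0,M_1,M_2$ be semifree. For any $\cR$-module $Z$ we have $\Hom_\cR^\bullet(Z,M_0^\vee)=(Z\otimes_\cR M_0)^\vee$, where $Z$ is made a right module through $\anti$. In particular $M_0^\vee$ is homotopically injective.

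Composition at its three legs makes $\cO(2)$ a right $\cR^{\otimes3}$-module. The right action at the leg $0$ is the one obtained from the usual left action through $\anti$. Therefore
\[
\Hom_{D(\cR)}(M_1\boxtimes M_2,M_0^\vee)=h^0\Big(\big(\cO(2)\otimes_{\cR^{\otimes3}}(M_0\otimes M_1\otimes M_2)\big)^\vee\Big).
\]
The action of $\Sigma_3$ on $\cO(2)$ makes the right-hand side symmetric in $M_0,M_1,M_2$. Also $\Hom_{D(\cR)}(Z,Z'^\vee)\cong\Hom_{D(\cR)}(Z',Z^\vee)$ for all $Z,Z'$, since both are dual to $h^0(Z\otimes^{\mathbf L}_\cR Z')$. Together these give
\[
\Hom_{D(\cR)}(M_1\boxtimes M_2,M_0^\vee)\cong\Hom_{D(\cR)}(M_2\boxtimes M_0,M_1^\vee)\cong\Hom_{D(\cR)}(M_1,(M_2\boxtimes M_0)^\vee).
\]
Now apply the Yoneda lemma in $M_1$.
\end{proof}

\begin{proposition}
For $V,W\in D(G)$ there is a natural isomorphism
\[
H(R\iHom(V,W))\cong\Hom^\boxtimes(H(V),H(W)).
\]
\end{proposition}

\begin{proof}
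We may assume that $V$ and $W$ are homotopically injective. Then so is $\iHom(V,W)$. Since $\mathcal N$ consists of acyclic complexes, morphisms into a homotopically injective complex are the same in $D_U(G)$ and in $\mathrm K(G)$. Hence $\iHom(V,W)$ represents the functor $\Hom_{D_U(G)}(-\otimes V,W)$. Theorem \ref{thm:tensor} now gives $F(\iHom(V,W))\cong\Hom^\boxtimes(F(V),F(W))$. By Proposition \ref{prop:model}.ii and Theorem \ref{thm:operad}.ii, the functors $F$ and $H$ agree on all three complexes.
\end{proof}

This describes the duality functor on dg modules also in those cases, with $U$ pro-$p$, where $\theta_V$ fails to be an isomorphism.

\begin{corollary}
For every $V\in D(G)$ we have $H(R\iHom(V,k))\cong\Hom^\boxtimes(H(V),\cO(0))$.
\end{corollary}

\end{document}
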